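\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tS}{\tilde S_n^0}
\newcommand{\Co}{\mathcal C^n}
\newcommand{\Pn}{\mathcal P^n}
\newcommand{\core}{\mathfrak c}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\begin{center}
{\Large Weak and strong chains in affine Schubert calculus:\\[2pt]
a short proof of the Dalal--Morse theorem}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dalal and Morse proved that the weak chains in the homology Pieri rule for
the type-$A$ affine Grassmannian are matched by certain chains in the strong
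(Bruhat) order. We give a short proof that uses the exchange property and
follows one number, the length of the bottom row of a core. No description
of strong covers by ribbons or transpositions is needed. The proof shows
that the strong chain is unique and that a containment hypothesis in the
theorem can be weakened to a single inequality. The applications to Schubert
representatives and to Macdonald polynomials at $q=0$ are then recovered.
\end{abstract}

\section{Introduction}

The $k$-Schur functions originate in work of Lapointe, Lascoux and Morse
\cite{LLM} on the positivity of Macdonald polynomials. Their parameterless
form \cite{LMcore,LMpieri} was shown by Lam \cite{Lam} to represent the
Schubert basis in the homology of the affine Grassmannian $\Gr$ of
$SL(n,\mathbb C)$, where $k=n-1$. Two orders on the affine symmetric group
govern this Schubert calculus. The Pieri rule for $H_*(\Gr)$ is written in
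the weak order, and the one for $H^*(\Gr)$ in the strong order
\cite{LMpieri,LLMS}.

Dalal and Morse \cite{DM} found that the strong order also suffices for
homology. Index Schubert classes by $n$-cores, write $w_\lambda$ for the
affine permutation of the core $\lambda$, and set
$$
R(n-1,\lambda)=(\lambda_1+n-1,\lambda_1,\lambda_2,\ldots)\,.
$$
They call $(\lambda,\nu)$ a \emph{horizontal strong strip} when
$\lambda\subset\nu$ and some saturated strong chain from $\nu$ to
$R(n-1,\lambda)$ lengthens the bottom row at every step. Their main theorem
\cite[Theorem~14]{DM} says that this happens exactly when
$$
w_\nu w_\lambda^{-1}\ \text{is cyclically decreasing}\quad\text{and}\quad
\ell(w_\nu)=\ell(w_\lambda)+\ell(w_\nu w_\lambda^{-1})\,.
$$
On this theorem they build a new Pieri rule, the affine Bruhat
countertableaux, and two one-parameter families of symmetric functions that
link Schubert classes with Hall--Littlewood polynomials.

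Here we prove the theorem directly on reduced words. The core
$R(n-1,\lambda)$ has a reduced word made of $n-1$ cyclically decreasing
letters followed by a reduced word for $w_\lambda$. Each step down a strong
chain deletes one letter. Our observation is that a letter deleted from the
word of $w_\lambda$ either fails to shorten the bottom row or makes it
shorter than $\lambda_1$ (Lemma~\ref{lem:row}). Along a horizontal strong
strip, all deletions must therefore be made among the first $n-1$ letters,
and what is left of these is cyclically decreasing. For the converse, the
missing letters are put back one at a time.

The proof occupies \S\ref{sec:hss}. It rests on two standard facts, the
exchange property and the bijection between cores and affine Grassmannian
permutations, and it quotes no result of \cite{DM}. It also shows that
$\lambda\subset\nu$ may be replaced by $\lambda_1\leq\nu_1$. In
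\S\ref{sec:reps} and \S\ref{sec:t} we record how the applications follow.

\section{Related work}

The correspondence was announced in \cite{DMabc}, under the name of bottom
strong strips, and the one-parameter families in \cite{DMt}; see also the
thesis \cite{Dalal}. The only proof known to us is that of \cite{DM}, whose
arXiv numbering we follow. That proof starts from the theorem of Lam,
Lapointe, Morse and Shimozono \cite{LLMS} that a strong cover of cores adds
translates of one ribbon. It shows that the ribbons in a horizontal strong
strip have height one, reads off transpositions from their residues, and
multiplies these out. It also uses the description of cyclically decreasing
permutations by horizontal strips \cite{LLMS} and a property of extremal
cells of cores \cite{LMcore}. Our proof uses none of these.

Some of our steps do have antecedents. The two parts of
Lemma~\ref{lem:words} correspond to Lemmas~12 and~13 of \cite{DM}, and are
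proved here with beta-sets. The chain that we attach to a weak strip is
necessarily the one found by Dalal and Morse, who also showed it to be
unique. The device of commuting letters until they act along the bottom row
is taken from the end of their proof. Takigiku \cite{Tak} studied the strong
order on the weak strips over a fixed core. He showed that one residue is
absent from all of them and that their residue sets are closed under union;
we need, and prove, only a very special case of the latter. Asking which
factor of a reduced product loses a letter is a standard technique for
Coxeter groups \cite{BB}. What is new here is Lemma~\ref{lem:row} and its
use to answer that question.

On the side of symmetric functions, Blasiak, Morse, Pun and Summers
\cite{BMPS} have since expanded Hall--Littlewood polynomials positively in
$k$-Schur Catalan functions, again by means of strong chains.

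\section{Preliminaries}

Fix $n\geq2$; all congruences are modulo $n$. For $i\in\Z$, let $s_i$ be the
permutation of $\Z$ that exchanges $j$ and $j+1$ for every $j\equiv i$. The
$s_i$ are the Coxeter generators of the \emph{affine symmetric group}
$\tilde S_n$, and $s_i$ commutes with $s_j$ unless $i-j\equiv\pm1$. A word
$i_1\cdots i_r$ stands for $s_{i_1}\cdots s_{i_r}$, and congruent letters
are identified. With $\ell$ the length function, the covers of the
\emph{strong order} are the pairs $u\lessdot_B w$ where $uw^{-1}$ is a
reflection and $\ell(w)=\ell(u)+1$. Deleting a letter from a word multiplies
it by a reflection, so the strong exchange property takes the following
form.

\begin{property}[{\cite[Theorem~1.4.3]{BB}}]
\label{prop:exchange}
Fix a reduced word for $w$. Then $u\lessdot_B w$ if and only if deleting
some letter from this word leaves a reduced word for $u$.
\end{property}

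An element is \emph{affine Grassmannian} if none of its reduced words ends
in a letter other than $0$, and $\tS$ is the set of such elements. Thus a
final segment of a reduced word for an element of $\tS$ is again a reduced
word for an element of $\tS$.

Partitions are drawn with the longest row at the bottom. The cell in row $i$
and column $j$ has \emph{content} $j-i$, and its \emph{residue} is its
content modulo $n$. An \emph{addable corner} of $\mu$ is a cell whose
addition to $\mu$ gives a partition. The set $\Co$ of \emph{$n$-cores}
consists of the partitions with no hook of length $n$.

\begin{property}[\cite{Las,LMcore}]
\label{prop:cores}
There is a bijection $\mu\mapsto w_\mu$ from $\Co$ to $\tS$, with
$w_\emptyset$ the identity, such that $s_iw_\mu$ is affine Grassmannian of
length $\ell(w_\mu)+1$ if and only if $\mu$ has an addable corner of residue
$i$. In that case the core of $s_iw_\mu$ is $\mu$ with all such corners
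added.
\end{property}

We write $\deg(\mu)=\ell(w_\mu)$, and $\mu\lessdot_B\gamma$ when
$w_\mu\lessdot_B w_\gamma$. A word $v$ \emph{grows} the core $\mu$ if $v$
followed by a reduced word for $w_\mu$ is a reduced word for an element of
$\tS$. The core of that element is denoted by $v\mu$. Exchanging adjacent
commuting letters of $v$ affects neither notion. By
Property~\ref{prop:cores}, $v$ grows $\mu$ exactly when its letters, acting
from right to left, each find an addable corner of their residue. In
particular $\mu\subset v\mu$. The bottom row of $\mu$ always has an addable
corner, of content $\mu_1$, and this gives the \emph{bottom row rule}:
\begin{equation}
\label{rule}
\begin{array}{l}
\text{a letter $i\equiv\mu_1$ always grows $\mu$, and it adds one cell to the bottom row;}\\
\text{no other letter changes the bottom row.}
\end{array}
\end{equation}

Finally, the \emph{beta-set} of a partition $\mu$ is
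$\beta(\mu)=\{\mu_i-i+1:i\geq1\}$. An addable corner of content $j$ exists
exactly when $j\in\beta(\mu)$ and $j+1\notin\beta(\mu)$, and adding it
replaces $j$ by $j+1$. The $n$-cores are the partitions whose beta-set is
closed under subtracting $n$ \cite[\S2.7]{JK}. For a core $\mu$, therefore,
\begin{equation}
\label{runner}
\max\beta(\mu)=\mu_1\qquad\text{and}\qquad
\mu_1,\ \mu_1-n,\ \mu_1-2n,\ldots\in\beta(\mu)\,.
\end{equation}
If a core $\mu$ has an addable corner of content $j$, then any $j'\equiv j$
with $j'+1\in\beta(\mu)$ satisfies $j'<j$, and so $j'\in\beta(\mu)$. Adding
all corners of residue $j$ is thus the same as applying $s_j$ to
$\beta(\mu)$. Hence $\beta(v\mu)=v(\beta(\mu))$ whenever $v$ grows $\mu$.

\section{Affine Pieri rules}

\subsection{Weak strips}

A word is \emph{cyclically decreasing} if its letters are distinct modulo
$n$ and $i+1$ stands to the left of $i$ whenever both occur. A permutation
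is cyclically decreasing if one of its reduced words is. We call a pair of
cores $(\lambda,\nu)$ a \emph{weak $r$-strip} if $w_\nu w_\lambda^{-1}$ is
cyclically decreasing of length $r$ and $\ell(w_\nu)=\ell(w_\lambda)+r$.
Equivalently, $\nu=v\lambda$ for a cyclically decreasing word $v$ with $r$
letters that grows $\lambda$.

Let $\xi_\lambda\in H_*(\Gr)$ and $\xi^\lambda\in H^*(\Gr)$ be the Schubert
classes indexed by $w_\lambda$. For $1\leq r<n$, the homology Pieri rule
\cite{LMpieri,Lam,LLMS} is
\begin{equation}
\label{weakpieri}
\xi_{(r)}\,\xi_\lambda=\sum_{(\lambda,\nu)\ \text{a weak $r$-strip}}\xi_\nu\,.
\end{equation}

\subsection{Horizontal strong strips}
\label{sec:hss}

\begin{definition}[{\cite[Definition~6]{DM}}]
A pair of $n$-cores $(\lambda,\nu)$ is a horizontal strong $m$-strip if
$\lambda\subset\nu$ and there is a chain of $n$-cores
\begin{equation}
\label{chain}
\nu=\nu^{(0)}\lessdot_B\nu^{(1)}\lessdot_B\cdots\lessdot_B\nu^{(m)}=R(n-1,\lambda)
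\quad\text{with}\quad
\nu^{(0)}_1<\nu^{(1)}_1<\cdots<\nu^{(m)}_1\,,
\end{equation}
where $m=n-1+\deg(\lambda)-\deg(\nu)$.
\end{definition}

For the rest of this section, fix a core $\lambda$ and put
$$
b=\lambda_1\qquad\text{and}\qquad I=\{b,b+1,\ldots,b+n-2\}\,.
$$
The set $I$ represents each residue except $b-1$ once. For $A\subset I$, let
$d_A$ be the word that lists $A$ in decreasing order, and let $e(A)$ be the
least integer $\geq b$ that is not in $A$. The word $d_A$ is cyclically
decreasing, and its smallest letter acts first.

\begin{lemma}
\label{lem:words}
\begin{enumerate}
\item[(a)] The word $d_I$ grows $\lambda$, and $d_I\lambda=R(n-1,\lambda)$.
\item[(b)] The pair $(\lambda,\nu)$ is a weak strip if and only if
$\nu=d_A\lambda$ for some $A\subset I$ such that $d_A$ grows $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The word $d_I$ grows $\lambda$ by \eqref{rule}. As a permutation, it
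adds $n-1$ to the integers congruent to $b$ and subtracts $1$ from all
others. By \eqref{runner}, it sends $\beta(\lambda)$ to
$\{b+n-1\}\cup(\beta(\lambda)-1)$, which is the beta-set of
$R(n-1,\lambda)$.

(b) A cyclically decreasing word without the letter $b-1$ is some $d_A$ up
to commutations. So it is enough to show that a cyclically decreasing word
that grows $\lambda$ cannot contain $b-1$. If it did, $b-1$ would act before
any letter $b$, hence on a core $\mu$ with $\mu_1=b$. An addable corner of
residue $b-1$ requires an integer $j\equiv b$ with $j\notin\beta(\mu)$ and
$j-1\in\beta(\mu)$. By \eqref{runner}, the first condition gives $j\geq b+n$
and the second gives $j\leq b+1$, a contradiction.
\end{proof}

The next lemma is the key point. It applies to every core that $d_A$ grows,
not only to $\lambda$.

\begin{lemma}
\label{lem:row}
Let $A\subset I$, and suppose that $d_A$ grows a core $\mu$. Then either
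$(d_A\mu)_1<b$ or $(d_A\mu)_1\geq e(A)$. If $\mu_1=b$, then
$(d_A\mu)_1=e(A)$.
\end{lemma}

\begin{proof}
We apply \eqref{rule}. No letter of $d_A$ is congruent to $b-1$ or to
$e(A)$. So a bottom row shorter than $b$ stays shorter than $b$, and one of
length $b$ never gets longer than $e(A)$. On the other hand, the first
letters to act are $b,b+1,\ldots,e(A)-1$, and the letter $j$ turns a bottom
row of length at least $j$ into one of length at least $j+1$. So a bottom
row of length at least $b$ ends with length at least $e(A)$.
\end{proof}

The theorem of Dalal and Morse is the equivalence of (i) and (ii) below.

\begin{theorem}
\label{thm:main}
For $n$-cores $\lambda$ and $\nu$, the following are equivalent:
\begin{enumerate}
\item[(i)] $w_\nu w_\lambda^{-1}$ is cyclically decreasing and
$\ell(w_\nu)=\ell(w_\lambda)+\ell(w_\nu w_\lambda^{-1})$;
\item[(ii)] $(\lambda,\nu)$ is a horizontal strong strip;
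\item[(iii)] $\lambda_1\leq\nu_1$ and there is a chain \eqref{chain}.
\end{enumerate}
When they hold, the chain is unique, and $d_A$ is a reduced word for
$w_\nu w_\lambda^{-1}$, where
$A=I\setminus\{\nu^{(0)}_1,\ldots,\nu^{(m-1)}_1\}$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii).

\smallskip\noindent
(iii)$\Rightarrow$(i). We show by downward induction that
$\nu^{(i)}=d_{A_i}\lambda$ for a set $A_i\subset I$ such that $d_{A_i}$
grows $\lambda$. The case $i=0$ is then (i). Lemma~\ref{lem:words}(a) starts
the induction with $A_m=I$. Given $A_i$ with $i>0$, the hypothesis and
Lemma~\ref{lem:row} give
$$
b\leq\nu^{(i-1)}_1<\nu^{(i)}_1=e(A_i)\,.
$$
By Property~\ref{prop:exchange}, a reduced word for $w_{\nu^{(i-1)}}$ is
obtained by deleting one letter from $d_{A_i}{\bf w}$, where ${\bf w}$ is a
reduced word for $w_\lambda$. If the letter came from ${\bf w}$, the rest of
${\bf w}$ would be a reduced word for some $w_\mu\in\tS$, and we would have
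$\nu^{(i-1)}=d_{A_i}\mu$. The displayed inequalities would then contradict
Lemma~\ref{lem:row}. So the letter comes from $d_{A_i}$, and removing it
from $A_i$ gives $A_{i-1}$.

Moreover, since $e(A_{i-1})<e(A_i)$, the removed letter is
$e(A_{i-1})=\nu_1^{(i-1)}$. This proves the formula for $A=A_0$. The set
$A_0$ is determined by $\nu$, because all reduced words for
$w_\nu w_\lambda^{-1}$ use the same letters. It determines the other sets
through $A_i=A_{i-1}\cup\{e(A_{i-1})\}$, so the chain is unique.

\smallskip\noindent
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:words}(b), $\nu=d_A\lambda$ where
$d_A$ grows $\lambda$. In particular $\lambda\subset\nu$. If $A\neq I$, let
$A'=A\cup\{e(A)\}\subset I$. We claim that $d_{A'}$ also grows $\lambda$.
Split $A'$ into
$$
C=\{b,b+1,\ldots,e(A')-1\}\qquad\text{and}\qquad D=\{j\in A:j>e(A')\}\,.
$$
A letter of $D$ exceeds a letter of $C$ by at least $2$ and at most $n-2$,
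so the two commute. Moving $d_D$ to the right end of $d_A$ shows that $d_D$
grows $\lambda$. As $b\notin D$, the bottom row of $d_D\lambda$ still has
length $b$, and so $d_C$ grows $d_D\lambda$ by \eqref{rule}. Thus $d_Cd_D$
grows $\lambda$, and hence so does $d_Dd_C=d_{A'}$.

Now $d_A\lambda\lessdot_B d_{A'}\lambda$ by Property~\ref{prop:exchange},
and the bottom rows have lengths $e(A)<e(A')$ by Lemma~\ref{lem:row}.
Repeating this step, we reach $d_I\lambda=R(n-1,\lambda)$ after
$n-1-|A|=n-1+\deg(\lambda)-\deg(\nu)$ covers.
\end{proof}

Weak $r$-strips are thus the same as horizontal strong $(n-1-r)$-strips, and
\eqref{weakpieri} becomes the following rule.

\begin{corollary}[{\cite[Corollary~15]{DM}}]
For $1\leq r<n$ and $\lambda\in\Co$, we have
$\xi_{(r)}\,\xi_\lambda=\sum_\nu\xi_\nu$, summed over the cores $\nu$ for
which $(\lambda,\nu)$ is a horizontal strong $(n-1-r)$-strip.
\end{corollary}

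\begin{example}
For $n=4$ and $\lambda=(3,1,1)$, we have $I=\{3,4,5\}$, and each of these
letters grows $\lambda$. Restoring the missing letters in increasing order
gives the three chains of \cite[Example~7]{DM}:
$$
\begin{array}{lcl}
\{3\}\subset\{3,4\}\subset I &\quad& (4,1,1)\lessdot_B(5,2,1)\lessdot_B(6,3,1,1)\,,\\
\{4\}\subset\{3,4\}\subset I && (3,2,1)\lessdot_B(5,2,1)\lessdot_B(6,3,1,1)\,,\\
\{5\}\subset\{3,5\}\subset I && (3,1,1,1)\lessdot_B(4,1,1,1)\lessdot_B(6,3,1,1)\,.
\end{array}
$$
Hence $\xi_{(1)}\,\xi_{(3,1,1)}=\xi_{(4,1,1)}+\xi_{(3,2,1)}+\xi_{(3,1,1,1)}$.
\end{example}

\begin{example}
The condition on bottom rows cannot be dropped. For $n=3$ and
$\lambda=(1,1)$, we have $w_\lambda=s_2s_0$, and $R(2,\lambda)=(3,1,1)$
corresponds to $(s_2s_1)(s_2s_0)$. Deleting the $s_2$ of $w_\lambda$ gives
$\nu=(3,1)$. Then $\lambda\subset\nu\lessdot_B R(2,\lambda)$, but
$w_\nu w_\lambda^{-1}=s_2s_1s_2$ is not cyclically decreasing. In agreement
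with Lemma~\ref{lem:row}, this deletion did not shorten the bottom row.
\end{example}

\section{Explicit representatives for Schubert classes}
\label{sec:reps}

The deductions in this section and the next are those of \cite{DM}. We
include them to show that the applications need nothing further about
strong covers.

Let $\Lambda$ be the ring of symmetric functions, with the Hall inner
product $\langle h_\eta,m_\mu\rangle=\delta_{\eta\mu}$, and let $\Pn$ be the
set of partitions with all parts smaller than $n$. For $\lambda\in\Co$ and a
sequence $\alpha=(\alpha_1,\ldots,\alpha_r)$ of integers $0\leq\alpha_i<n$
with sum $\deg(\lambda)$, an \emph{affine factorization} of weight $\alpha$
is an expression $w_\lambda=v^r\cdots v^1$ with $v^i$ cyclically decreasing
of length $\alpha_i$. Let $\mathfrak S^{(n)}_\lambda$ be the series whose
coefficient of $x^\alpha$ is the number of these factorizations. We use two
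known facts.
\begin{itemize}
\item The series $\mathfrak S^{(n)}_\lambda$ is symmetric. There is a
degree-preserving bijection $\core:\Pn\to\Co$ such that the coefficient of
$m_\mu$ in $\mathfrak S^{(n)}_{\core(\eta)}$ is $1$ when $\mu=\eta$, and is
$0$ unless $\eta$ dominates $\mu$ \cite{LMcore,LamStan}.
\item Under Bott's isomorphisms
$H^*(\Gr)\cong\Lambda/\langle m_\mu:\mu_1\geq n\rangle$ and
$H_*(\Gr)\cong\Z[h_1,\ldots,h_{n-1}]$, the function
$\mathfrak S^{(n)}_\lambda$ represents $\xi^\lambda$, and the element
$s^{(n)}_\lambda$ of the dual basis represents $\xi_\lambda$ \cite{Lam}.
\end{itemize}

An \emph{affine Bruhat countertableau} of shape $\lambda$ and weight
$\alpha$ is a sequence of cores
$$
\emptyset=\lambda^{(0)}\subset\lambda^{(1)}\subset\cdots\subset\lambda^{(r)}=\lambda
$$
in which each $(\lambda^{(i-1)},\lambda^{(i)})$ is a horizontal strong
$(n-1-\alpha_i)$-strip. (In \cite[Definition~17]{DM} this sequence is
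displayed as a filling of a skew shape.) Let $ABC(\lambda,\alpha)$ be the
set of these sequences.

\begin{corollary}[{\cite[Theorem~20]{DM}}]
\label{cor:abc}
The coefficient of $x^\alpha$ in $\mathfrak S^{(n)}_\lambda$ is
$|ABC(\lambda,\alpha)|$.
\end{corollary}

\begin{proof}
In an affine factorization, each product $v^i\cdots v^1$ is affine
Grassmannian and so equals $w_{\lambda^{(i)}}$ for a core $\lambda^{(i)}$.
This identifies the factorizations of weight $\alpha$ with the sequences
from $\emptyset$ to $\lambda$ whose $i$th step is a weak $\alpha_i$-strip.
By Theorem~\ref{thm:main}, these are the elements of $ABC(\lambda,\alpha)$.
\end{proof}

\section{$t$-generalized affine Schubert polynomials}
\label{sec:t}

Let $P_\mu(x;t)$ be the Hall--Littlewood $P$-function, and put
$\tilde P_\mu(x;t)=t^{-\sum_i(i-1)\mu_i}P_\mu(x;t^{-1})$. These functions
form a basis of $\Lambda\otimes\Z[t,t^{-1}]$, whose dual basis consists of
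the Macdonald polynomials $H_\mu(x;0,t)$. At $t=1$ the two bases become
$\{m_\mu\}$ and $\{h_\mu\}$ \cite[Chapter~III]{Mac}.

Let $\mathrm{st}$ be any statistic with values in $\mathbb N$ on the affine
Bruhat countertableaux of partition weight. The choice made by Dalal and
Morse is their $n$-cocharge. For $\eta,\mu\in\Pn$, define
$$
K^n_{\eta\mu}(t)=\sum_{T\in ABC(\core(\eta),\mu)}t^{\mathrm{st}(T)}
\qquad\text{and}\qquad
\mathfrak S^{(n)}_{\core(\eta)}(x;t)=\sum_{\mu\in\Pn}K^n_{\eta\mu}(t)\,\tilde P_\mu(x;t)\,,
$$
where $K^n_{\eta\mu}(t)=0$ unless $|\eta|=|\mu|$.

\begin{corollary}[{\cite[Proposition~32 and Corollary~33]{DM}}]
The functions $\mathfrak S^{(n)}_\lambda(x;t)$ form a basis for the span of
$\{\tilde P_\mu(x;t)\}_{\mu\in\Pn}$. Their dual basis
$\{s^{(n)}_\lambda(x;t)\}$ in the span of $\{H_\mu(x;0,t)\}_{\mu\in\Pn}$
satisfies, for $\mu\in\Pn$,
$$
H_\mu(x;0,t)=\sum_{\eta\in\Pn}K^n_{\eta\mu}(t)\,s^{(n)}_{\core(\eta)}(x;t)
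\qquad\text{with}\quad K^n_{\eta\mu}(t)\in\mathbb N[t]\,.
$$
At $t=1$, the functions $\mathfrak S^{(n)}_\lambda(x;t)$ and
$s^{(n)}_\lambda(x;t)$ represent $\xi^\lambda$ and $\xi_\lambda$,
respectively.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:abc}, $K^n_{\eta\mu}(1)$ is the coefficient of $m_\mu$
in $\mathfrak S^{(n)}_{\core(\eta)}$. In each degree, the matrix
$(K^n_{\eta\mu}(t))$ is therefore triangular with powers of $t$ on the
diagonal, and so it is invertible over $\Z[t,t^{-1}]$. This gives both
bases, and the expansion follows from
$\langle\mathfrak S^{(n)}_{\core(\eta)}(x;t),H_\mu(x;0,t)\rangle=K^n_{\eta\mu}(t)$.
Setting $t=1$ gives
$\mathfrak S^{(n)}_\lambda(x;1)=\mathfrak S^{(n)}_\lambda$. The functions
$s^{(n)}_\lambda(x;1)$ lie in $\Z[h_1,\ldots,h_{n-1}]$ and are dual to
these, so they are the $s^{(n)}_\lambda$.
\end{proof}

We do not revisit the comparison of $n$-cocharge with ordinary cocharge for
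large $n$ \cite[Proposition~35]{DM}, or the conjectures on the quantum
cohomology of flags in \cite[\S7]{DM}.

\end{document}
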